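\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\MSD}{\mathrm{MSD}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Max-sum diversity over the common bases of two matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
\emph{Max-sum diversification} asks for a feasible set of points whose sum of pairwise distances is as large as possible. For distances of \emph{negative type}, Cevallos, Eisenbrand and Zenklusen gave a PTAS under a matroid constraint, and later one for the common independent sets of two matroids. The second scheme depends on the freedom to discard elements. It does not apply to perfect matchings, to arborescences, or to a matroid constraint combined with exact quotas.

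We give a deterministic PTAS for the \emph{common bases} of two arbitrary matroids. This covers all of these constraints, although the convex relaxation now has an unbounded integrality gap. Three matroids admit no PTAS unless $\mathrm P=\mathrm{NP}$. For common independent sets we also determine the best ratio attainable in polynomial time: it is $1-\Theta(1/\sqrt k)$, where $k$ is the largest size of a feasible set.
\end{abstract}

\section{Introduction}

Many selection tasks, from presenting search results to placing facilities, call for items that are far from each other. The selection usually has to obey side constraints. Some of them limit what may be chosen, while others prescribe that certain groups be represented or that every position be filled.

Let $X$ be a set of $n$ elements, and let $d\colon X\times X\to\mathbb Q_{\ge0}$ be symmetric with $d(e,e)=0$. For a family $\mathcal F\subseteq 2^X$, the \emph{max-sum diversification} problem ($\MSD$) is
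\[
\text{maximize}\quad f(S)=\sum_{\{e,e'\}\subseteq S}d(e,e')\qquad\text{subject to}\quad S\in\mathcal F .
\]
Its optimal value is denoted by $\OPT$. We study distances of negative type, a class that contains the $\ell_1$, $\ell_2$, squared Euclidean, cosine and Jaccard distances in any dimension. Matroids are given by independence oracles.

\medskip\noindent
The earlier work closest to ours is the following. For general metrics, local search gives a $1/2$-approximation under a matroid constraint~\cite{AMT,BLY}. Cevallos, Eisenbrand and Zenklusen~\cite{CEZ16} showed that negative type permits a polynomial time approximation scheme (PTAS). They round a convex relaxation and obtain the ratio $1-O(\log k/k)$ for a matroid of rank $k$. In~\cite{CEZ17} they obtain $1-5/k$ by local search, and they extend the PTAS to the common independent sets of two matroids. There, exchanges of up to $p$ elements give the ratio $1-O(1/p+p/k)$ in time $n^{O(p)}$.

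Neither method handles common bases. Consider the perfect matchings of a cycle of length $2k$, whose edges are placed alternately at two points at distance one. Both perfect matchings have value $0$. Their average has fractional value $k^2/4$, and some matching with $k-1$ edges has almost this value. So the relaxation has an unbounded gap, a nearly feasible solution says nothing about $\OPT$, and no small exchange preserves feasibility. For submodular objectives, the passage from common independent sets to common bases is studied in~\cite{CRSVZ}, and matroid constraints with quotas are studied in~\cite{MST}.

\subsubsection*{Contributions of this paper}

We show that an approximation scheme exists nevertheless.

\begin{theorem}\label{thm:main}
There is a deterministic PTAS for $\MSD$ when $d$ is of negative type and $\mathcal F$ is the family of common bases of two matroids.
\end{theorem}

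Taking the two matroids equal gives the main theorem of~\cite{CEZ16}. Truncating both to each possible size gives the PTAS for matroid intersection of~\cite{CEZ17}. Further cases, for which we know of no earlier PTAS, are bipartite perfect matchings, arborescences, and independent sets of a matroid that meet lower and upper quotas on disjoint groups. (The sets of a given size that meet such quotas are the bases of a matroid.)

The algorithm fixes the solution on one part of the ground set at a time. It has two ingredients.
\begin{enumerate}[a)]
\item Using cuts that are nearly tight in the matroid intersection theorem, we find a part that interacts weakly with the rest and has no balanced cut of this kind itself. We do not know the solution outside the part. Still, for any linear objective, its best completion inside the part belongs to a short list that we can compute.
\item Inside such a part, a long exchange cycle can be shortened. We exchange along a segment of the cycle, and then restore feasibility at small cost by one more linear optimization. This gives improving steps on which $f$ is nearly linear, and a bounded number of them suffices.
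\end{enumerate}

For one matroid, a loss of $O(1/k)$ is attainable in polynomial time. Our second result shows what becomes of this rate for two matroids.

\begin{theorem}\label{thm:rate}
Let $d$ be of negative type, and let $k$ be the largest size of a feasible set. For common independent sets of two matroids, $\MSD$ has a deterministic polynomial-time $(1-O(1/\sqrt k))$-approximation, and the ratio $1-c/\sqrt k$ is NP-hard for some constant $c>0$. For common bases, the ratio $1-k^{-\zeta}$ is NP-hard for every fixed $\zeta>0$.
\end{theorem}

Several tools are borrowed. Weight splitting is due to Frank~\cite{Frank}. Exchanging along part of the cycle between two adjacent solutions was used by Berger, Bonifaci, Grandoni and Sch\"afer~\cite{BBGS} for budgeted problems; see also~\cite{CVZ}. We sample centroids as in~\cite{IKI}. The estimate behind the algorithm of Theorem~\ref{thm:rate} follows~\cite{CEZ17}; what we add there is that exchanges of size $\sqrt k$ can be found in polynomial time.

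\section{Preliminaries}

We write $u(S)=\sum_{e\in S}u(e)$, and $\chi^S$ for the characteristic vector of $S$. Running times omit a factor polynomial in the input length. To \emph{guess} an object from a list means to branch over all entries of the list.

\subsubsection*{Embeddings and linear approximations}

By Schoenberg's theorem~\cite{Schoenberg}, $d$ is of negative type if and only if there are Euclidean vectors $v_e$ with $d(e,e')=\norm{v_e-v_{e'}}^2$. For every set $S$ and every point $z$,
\begin{equation}\label{eq:identity}
f(S)=|S|\sum_{e\in S}\norm{v_e-z}^2-\Big\lVert\sum_{e\in S}(v_e-z)\Big\rVert^2 .
\end{equation}
Given $k$ and $t$, let $\Gamma_t$ consist of the functions $\gamma(e)=k\norm{v_e-z}^2$, where $z$ is the mean of $t$ vectors $v_{e_1},\dots,v_{e_t}$, with repetitions allowed. There are at most $n^t$ such functions. They can be computed from $d$, because $\norm{v_e-z}^2=\frac1t\sum_i d(e,e_i)-\frac1{2t^2}\sum_{i,j}d(e_i,e_j)$. By \eqref{eq:identity}, $\gamma(B)\ge f(B)$ for every $k$-set $B$. We say that $\gamma\in\Gamma_t$ \emph{fits} $B$ if $\gamma(B)\le(1+1/t)f(B)$.

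\begin{lemma}\label{lem:linear}
For every $k$-set $B$, some $\gamma\in\Gamma_t$ fits $B$. For such a $\gamma$ and every $k$-set $B'$ with $|B'\sm B|\le\rho k$,
\[
f(B')-f(B)\ge\gamma(B')-\gamma(B)-4\rho\,\gamma(B\sd B')-2f(B)/t .
\]
\end{lemma}

\begin{proof}
Put $\Sigma(B)=\sum_{e\in B}(v_e-z)$, so that $\gamma(B)-f(B)=\norm{\Sigma(B)}^2$. If the $e_i$ are independent and uniform in $B$, this quantity has expectation $f(B)/t$. This proves the first claim. By Cauchy--Schwarz, $\norm{\Sigma(B')-\Sigma(B)}^2\le2\rho\,\gamma(B\sd B')$. Hence
\[
\gamma(B')-f(B')=\norm{\Sigma(B')}^2\le 2f(B)/t+4\rho\,\gamma(B\sd B').
\]
Together with $\gamma(B)\ge f(B)$, this gives the second claim.
\end{proof}

\subsubsection*{Pairs of matroids}

A \emph{pair} $N=(N_1,N_2)$ consists of two matroids on the same ground set $P$ that have a common basis. Their common rank is the rank of the pair. We use the following facts; see~\cite[Chapters 39--41]{Schrijver}.
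\begin{enumerate}[(F1)]
\item The \emph{greedy basis} for a linear order consists of the elements not spanned by their predecessors. The $u$-maximum bases are the greedy bases for the orders of nonincreasing weight. They are the bases of a matroid, and each contains a basis of every set $\{u\ge\theta\}$ and $\{u>\theta\}$.
\item A $u$-maximum common basis can be found in polynomial time. There is a \emph{splitting} $u=u_1+u_2$ such that the $u$-maximum common bases are exactly the sets that are $u_i$-maximum bases of $N_i$ for $i=1,2$~\cite{Frank}.
\item For a basis $A$ of a matroid, join $a\in A$ to $c\notin A$ if $A-a+c$ is a basis. If $C$ is a basis, the graph induced on $A\sd C$ has a perfect matching. If $|C|=|A|$ and this graph has exactly one perfect matching, then $C$ is a basis.
\end{enumerate}
In a pair of rank $r$, the \emph{slack} of $W\subseteq P$ is
\[
\sigma_N(W)=r_{N_1}(W)+r_{N_2}(P\sm W)-r .
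\]
This function is submodular. Every common basis $A$ satisfies $r-r_{N_2}(P\sm W)\le|A\cap W|\le r_{N_1}(W)$. Thus $\sigma_N\ge0$, and
\begin{equation}\label{eq:count}
\big||A\cap W|-|A'\cap W|\big|\le\sigma_N(W)\quad\text{for all common bases }A,A'.
\end{equation}
We call $N$ \emph{$(b,F)$-robust} if $\sigma_N(W)>F$ whenever some common basis has at least $b$ elements in $W$ and at least $b$ elements outside $W$.

\subsubsection*{Extreme sets and exchange cycles}

Weights are \emph{generic} if distinct sets have distinct weights. For rational weights $u$ with common denominator $\Delta$, let $\bar u$ arise by adding $2^{-i}/\Delta$ to the weight of the $i$-th element. Then $\bar u$ is generic, and $\bar u(Y)\ge\bar u(Y')$ implies $u(Y)\ge u(Y')$.

A set $Y\subseteq P$ is \emph{$u$-extreme} in $N$ if there are weights $u_1,u_2$, a $u_i$-maximum basis $G_i$ of $N_i$ for $i=1,2$, and a set $D$ of at most three elements, such that
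\[
Y\sm D=G_1\sm D=G_2\sm D\qquad\text{and}\qquad u_1+u_2=u\ \text{ on }P\sm D .
\]
By (F2), every $u$-maximum common basis is $u$-extreme.

\begin{lemma}\label{lem:chain}
Let $L$ be a common basis of a pair $N$ of rank $r$, and let $u\ge0$ be rational weights. From $L$ and $u$ alone, one can compute generic weights $u^0,\dots,u^r$ whose maximum common bases $A_0,\dots,A_r$ have the following properties.
\begin{enumerate}[i)]
\item $A_0$ is $u$-maximum, $A_r=L$, and $u(A_0)\ge\dots\ge u(A_r)$.
\item Suppose that $C=A_j$ differs from $A=A_{j+1}$. Then we can write $A\sm C=\{a_1,\dots,a_q\}$ and $C\sm A=\{c_1,\dots,c_q\}$, with indices modulo $q$, so that for all $x<y<x+q$ the set
\[
I(x,y)=(A\sm\{a_x,\dots,a_y\})\cup\{c_x,\dots,c_{y-1}\}
\]
is $u^j$-extreme, $I(x,y)+a_y$ is a basis of $N_1$, and $I(x,y)+a_x$ is a basis of $N_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L=\{e_1,\dots,e_r\}$ and $u^j=\bar u+(\bar u(P)+1)\chi^{\{e_1,\dots,e_j\}}$. These weights are generic, and $A_j$ is the $\bar u$-heaviest common basis containing $e_1,\dots,e_j$. This gives i).

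In ii), the element $e=e_{j+1}$ lies in $A\sm C$. Under $u^j$, the basis $C$ is the unique best one without $e$, and $A$ is the unique best one with $e$. Raise the weight of $e$ until they tie, and let $u_1+u_2$ be a splitting of the new weights. Let $N_i'$ be the matroid of $u_i$-maximum bases of $N_i$. Then $A$ and $C$ are the only common bases of $N_1'$ and $N_2'$.

For $a\in A$ and $c\notin A$, draw an arc $a\to c$ if $A-a+c$ is a basis of $N_1'$, and an arc $c\to a$ if it is a basis of $N_2'$. By (F3) applied to $C$, there is a directed cycle. A shortest one, $a_1,c_1,\dots,a_q,c_q$, has no chord. By (F3), exchanging along any set of its arcs $a_i\to c_i$ gives a basis of $N_1'$, and exchanging along any set of its arcs $c_i\to a_{i+1}$ gives a basis of $N_2'$. The whole cycle gives a common basis other than $A$, which must be $C$. Moreover, $I(x,y)+a_y$ is a basis of $N_1'$ and $I(x,y)+a_x$ is a basis of $N_2'$. With $D=\{a_x,a_y,e\}$, they show that $I(x,y)$ is $u^j$-extreme.
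\end{proof}

\section{A part of the instance that can be optimized separately}

In this section, $M=(M_1,M_2)$ is a pair on $X$ of rank at most $k$, with rank functions $r_1,r_2$ and slack $\sigma$. For a common basis $B$ and $P\subseteq X$, define the pair
\[
M[B,P]=\big((M_1/(B\sm P))|P,\ (M_2/(B\sm P))|P\big).
\]
Its common bases are the sets $L\subseteq P$ for which $(B\sm P)\cup L$ is a common basis of $M$. Our algorithm will not know $B$, so it has no oracle for this pair. The next lemma replaces the oracle when $P$ lies between two sets of small slack.

\begin{lemma}\label{lem:list}
Let $U\subseteq U'\subseteq X$, $P=U'\sm U$ and $s=\sigma(U)+\sigma(U')$.
\begin{enumerate}[i)]
\item For every common basis $B$ and every $W\subseteq P$, we have $\sigma(U\cup W)\le s+\sigma_{M[B,P]}(W)$.
\item Given generic weights $u$ on $P$, one can compute in time $n^{O(s+1)}$ a list that contains, for every common basis $B$, all $u$-extreme sets of $M[B,P]$.
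\end{enumerate}
\end{lemma}

\begin{proof}
Let $N=M[B,P]$. We compare $N_1,N_2$ with the matroids $K_1=(M_1/U)|P$ and $K_2=(M_2/(X\sm U'))|P$, which do not depend on $B$. Put
\[
\delta_1(Z)=r_1(Z)-|B\cap Z|,\qquad\delta_2(Z)=r_2(X\sm Z)-|B\sm Z|,\qquad s_i=\delta_i(U)+\delta_i(U').
\]
Then $s_1+s_2=s$. The matroid $Q=(M_1/(B\cap U))|P$ has rank at most
\[
r_1(U')-|B\cap U|=\operatorname{rank}(N_1)+\delta_1(U')=\operatorname{rank}(K_1)+\delta_1(U).
\]
Fix an order of $P$, and let $G$, $H$, $G_Q$ be the greedy bases of $N_1$, $K_1$, $Q$. The sets contracted to form $N_1$ and $K_1$ both contain $B\cap U$. So $G$ and $H$ are subsets of $G_Q$, and therefore
\begin{equation}\label{eq:greedy}
|H\sm G|\le\delta_1(U'),\qquad |G\sm H|\le\delta_1(U).
\end{equation}
The same argument applies to $N_2$ and $K_2$, with $X\sm U'$ and $X\sm U$ in the roles of $U$ and $U'$.

For i), take an order that begins with $W$. Then \eqref{eq:greedy} gives $r_{K_1}(W)\le r_{N_1}(W)+\delta_1(U')$, so
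\[
r_1(U\cup W)=r_1(U)+r_{K_1}(W)\le|B\cap U|+s_1+r_{N_1}(W).
\]
Likewise, $r_2(X\sm(U\cup W))\le|B\sm U'|+s_2+r_{N_2}(P\sm W)$. Add the two inequalities and subtract $|B|$.

For ii), let $Y$ be $u$-extreme, with witnesses $u_i$, $G_i$ and $D$. By (F1) and \eqref{eq:greedy}, there is a $u_i$-maximum basis $H_i$ of $K_i$ with $|G_i\sd H_i|\le s_i$. The set $D'=D\cup(G_1\sd H_1)\cup(G_2\sd H_2)$ has at most $s+3$ elements. For $i=1,2$, the set $Y\sm D'=H_i\sm D'$ is a $u_i$-maximum basis of
\[
\big(K_i/(H_i\cap D')\big)\,\big|\,(P\sm D').
\]
Hence it is a $u$-maximum common basis of these two minors, and it is the only one because $u$ is generic. So we can enumerate $D'$, $H_1\cap D'$, $H_2\cap D'$ and $Y\cap D'$, and recover $Y$ by weighted matroid intersection.
\end{proof}

Next we find a part that is also robust.

\begin{lemma}\label{lem:part}
Let $b\le k$ and $F$ be positive integers such that $s_0:=4Fk/b\le b/8$. In time $n^{O(s_0)}$ one can compute $U\subseteq U'$ with $\sigma(U)+\sigma(U')\le s_0$ such that $P=U'\sm U$ has the following property. For every common basis $B$, the pair $M[B,P]$ is $(b,F)$-robust, and $|B\cap P|\ge b/8$ unless $P=X$.
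\end{lemma}

\begin{proof}
Compute a common basis $B_0$, and let $\mu(Z)=|B_0\cap Z|$. For $U\subseteq U'$, put $P=U'\sm U$ and $s=\sigma(U)+\sigma(U')$. Call $Z$ a \emph{$\beta$-split} if
\[
U\subseteq Z\subseteq U',\qquad\sigma(Z)\le s+F,\qquad\mu(Z\sm U)\ge\beta,\qquad\mu(U'\sm Z)\ge\beta .
\]
We first show that if a $b/2$-split $Z^*$ exists, then we can find a $b/4$-split in time $n^{O(s+F)}$.

For disjoint $T,T'\subseteq P$, let $\mathcal L(T,T')$ be the family of minimizers of $\sigma(Z)$ subject to $U\cup T\subseteq Z\subseteq U'\sm T'$. It is closed under union and intersection. Start with $T=T'=\emptyset$. Suppose that for all $e\in Z^*\sm U$ and $e'\in U'\sm Z^*$, some member $Z_{ee'}$ contains $e$ and avoids $e'$. Then $Z^*=\bigcup_e\bigcap_{e'}Z_{ee'}$ is a member too. Otherwise, add an offending $e$ to $T$ and the corresponding $e'$ to $T'$. This raises the minimum by at least one, and $Z^*$ stays feasible. Hence $Z^*\in\mathcal L(T,T')$ for some $T,T'$ of size at most $s+F$.

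Enumerate all $T,T'$ of this size. For each choice, compute a maximal chain $Z_0\subset Z_1\subset\cdots$ in $\mathcal L(T,T')$ by submodular function minimization~\cite[Chapter 45]{Schrijver}, and test its members. Consider the right choice. The last member contains $Z^*$, so there is a first $i$ with $\mu(Z_i\sm U)\ge b/4$. If $i=0$, then $Z_0\subseteq Z^*$ is a $b/4$-split. Otherwise, $Z_{i-1}\cup(Z^*\cap Z_i)$ is a minimizer, so by maximality of the chain $Z_i\sm Z_{i-1}$ lies entirely inside or entirely outside $Z^*$. Thus $\mu(Z_i\sm Z_{i-1})\le\mu(P)-b/2$, and $Z_i$ is a $b/4$-split.

Now begin with $(U,U')=(\emptyset,X)$, where $s=0$. As long as the search finds a $b/4$-split $Z$, replace $(U,U')$ by $(U,Z)$ or $(Z,U')$, whichever gives the smaller $\mu(P)$. Each replacement at most doubles $s+F$. After $i\ge1$ replacements we have $b/4\le\mu(P)\le k/2^i$. Hence $s+F\le s_0$ throughout. At the end there is no $b/2$-split.

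If $P\ne X$, then $|B\cap P|\ge b/4-s_0\ge b/8$ by \eqref{eq:count}. Finally, suppose that a set $W\subseteq P$ and a common basis $A$ of $M[B,P]$ violate robustness. By Lemma~\ref{lem:list}, $\sigma(U\cup W)\le s+F$. Applying \eqref{eq:count} to $B_0$ and $(B\sm P)\cup A$ shows that $\mu(W)$ and $\mu(P\sm W)$ are at least $b-2s_0\ge b/2$. So $U\cup W$ is a $b/2$-split, a contradiction.
\end{proof}

\section{Negative type MSD over common bases}

We now prove Theorem~\ref{thm:main} in the following quantitative form.

\begin{theorem}\label{thm:quant}
Given a pair $M$ of rank $k$, a distance of negative type and $\eps\in(0,1)$, one can deterministically compute a common basis of value at least $(1-\eps)\OPT$ in time $n^{\mathrm{poly}(1/\eps)}$.
\end{theorem}

A set $I(x,y)$ from Lemma~\ref{lem:chain} is one element short of a common basis, but it may be far from all common bases. The next lemma shows that this defect is cheap to repair in a robust pair, provided that both ends of the segment are allowed to slide.

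\begin{lemma}\label{lem:repair}
Let $N$ be a $(b,F)$-robust pair on $P$ and let $J\subseteq P$. Let $E_1,E_2$ be subsets of a common basis, each of size at least $b$. Suppose that for all $a\in E_1$ and $a'\in E_2$ there is a set $I\supseteq J$ with $a,a'\notin I$, such that $I+a$ is a basis of $N_1$ and $I+a'$ is a basis of $N_2$. If $\ell\ge0$ vanishes outside $J$, then every $\ell$-maximum common basis $L'$ satisfies $\ell(J\sm L')\le\ell(J)/F$.
\end{lemma}

\begin{proof}
Let $r$ be the rank of $N$, and let $\ell=\ell_1+\ell_2$ be a splitting. For $\theta\in\mathbb R$ put
\[
W=\{\ell_1\ge\theta\},\qquad V=\{\ell_2>-\theta\},\qquad Z_\theta=W\cap V .
\]
Since $\ell\ge0$, we have $W\cup V=P$. An element $e$ lies in $Z_\theta$ for an interval of values $\theta$ of length $\ell(e)$, and never if $\ell(e)=0$. In particular $Z_\theta\subseteq J$. For any $a,a',I$ as in the statement, (F1) gives
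\begin{align*}
r+|L'\cap Z_\theta|=r_{N_1}(W)+r_{N_2}(V)&\ge|(I+a)\cap W|+|(I+a')\cap V|\\
&=r-1+|Z_\theta|+\chi^W(a)+\chi^V(a').
\end{align*}
Thus $|Z_\theta\sm L'|\le1-\chi^W(a)-\chi^V(a')$.

Suppose that $Z_\theta\sm L'$ is nonempty. Then it has exactly one element, $E_1$ avoids $W$, and $E_2\subseteq P\sm V\subseteq W$. By robustness,
\[
F<\sigma_N(W)\le r_{N_1}(W)+r_{N_2}(V)-r\le|Z_\theta| .
\]
Hence $|Z_\theta\sm L'|\le|Z_\theta|/F$ for every $\theta$. Integrating over $\theta$ proves the lemma.
\end{proof}

Fix $\alpha\le1/1000$ with $1/\alpha$ an integer. If $k<\alpha^{-20}$, we solve the problem by enumeration. Otherwise set
\[
h=\lfloor\alpha^2k/8\rfloor,\qquad b=\lfloor\alpha^7k\rfloor,\qquad F=\alpha^{-5},\qquad t=\alpha^{-9}.
\]
Then $s_0=4Fk/b\le8\alpha^{-12}\le b/8$, as Lemma~\ref{lem:part} requires, and
\begin{equation}\label{eq:param}
\frac bh+\frac4F\le20\alpha^5\le\frac{\alpha^4}{32}\le\frac{\alpha^2h}{2k},\qquad\quad 2b+\frac{4k}F\le h .
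\end{equation}
The following lemma provides the improving steps. We prove it after the analysis of the algorithm.

\begin{lemma}\label{lem:step}
Let $P$ be the part that Lemma~\ref{lem:part} computes for a pair $M'$ of rank at most $k$. Given $L\subseteq P$ and rational weights $w\ge0$ on $P$, one can compute in time $n^{O(s_0)}$ a list with the following property. Let $B'$ be any common basis of $M'$ such that $L$ is a common basis of $N=M'[B',P]$. Let $\Lambda$ be the maximum $w$-weight of a common basis of $N$, and suppose that $\Lambda>0$ and $w(L)\le(1-\alpha^2)\Lambda$. Then the list contains a common basis $L'$ of $N$ with
\[
|L'\sm L|\le\alpha^2k\qquad\text{and}\qquad w(L')\ge w(L)+\alpha^4\Lambda/32 .
\]
\end{lemma}

\subsection*{The replacement procedure}

Let $B^*$ be an optimal common basis. The algorithm keeps a set $X'$ of undecided elements and a set $H\subseteq X\sm X'$ of chosen elements. Initially $X'=X$ and $H=\emptyset$. We follow a branch of guesses on which
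\[
B=H\cup(B^*\cap X')
\]
is always a common basis. The algorithm does not know $B$.

While $|H|<k$, it performs the following \emph{stage}. It applies Lemma~\ref{lem:part} to the pair $M'=((M_1/H)|X',(M_2/H)|X')$ and obtains a part $P\subseteq X'$. Let
\[
N=M'[B^*\cap X',P]=M[B,P]\qquad\text{and}\qquad L^*=B^*\cap P .
\]
For a common basis $L$ of $N$, write $B_L=(B\sm P)\cup L$. The stage guesses such an $L$ as described below, adds it to $H$, and removes $P$ from $X'$. This replaces $B$ by the common basis $B_L$. Every stage but the last has $|L^*|\ge b/8$, so there are at most $1+8k/b\le\alpha^{-8}$ stages. We guess which of the following two cases holds.

\paragraph{Large part: $|L^*|>\alpha k$.}
Guess some common basis $L$ of $N$ by Lemma~\ref{lem:list}, using arbitrary generic weights. As long as $f(B_L)<f(B)-12\alpha^2\OPT$, we improve $L$ as follows. (The number of improvements is also guessed.)

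Guess $\gamma\in\Gamma_t$ that fits $B_L$. Let $w=(1+4\alpha^2)\gamma$ on $L$ and $w=(1-4\alpha^2)\gamma$ on $P\sm L$. For every common basis $L'$ of $N$,
\begin{equation}\label{eq:w}
w(L')-w(L)=\gamma(B_{L'})-\gamma(B_L)-4\alpha^2\gamma(B_L\sd B_{L'}).
\end{equation}
For $L'=L^*$ this gives
\[
w(L^*)-w(L)\ge(1-4\alpha^2)f(B)-(1+5\alpha^2)f(B_L)>3\alpha^2\OPT .
\]
Also $w(L)\le2\,\OPT$. Hence the maximum weight $\Lambda$ satisfies $\Lambda>3\alpha^2\OPT$ and $w(L)\le(1-\alpha^2)\Lambda$. Guess the set $L'$ of Lemma~\ref{lem:step}. By \eqref{eq:w} and Lemma~\ref{lem:linear},
\[
f(B_{L'})-f(B_L)\ge\big(\tfrac3{32}\alpha^6-2\alpha^9\big)\OPT\ge\alpha^7\OPT .
\]
Replace $L$ by $L'$. After at most $\alpha^{-7}$ improvements we have $f(B_L)\ge f(B)-12\alpha^2\OPT$. There are at most $1/\alpha$ large parts, so together they lose at most $12\alpha\,\OPT$.

\paragraph{Small part: $|L^*|\le\alpha k$.}
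Guess $\gamma\in\Gamma_t$ that fits $B$. By Lemma~\ref{lem:list}, guess the $\bar\gamma$-maximum common basis $L$ of $N$. Since $\gamma(L)\ge\gamma(L^*)$, Lemma~\ref{lem:linear} gives
\begin{equation}\label{eq:small}
\begin{split}
f(B_L)-f(B)&\ge(1-4\alpha)\gamma(L)-(1+4\alpha)\gamma(L^*)-2\alpha^9\OPT\\
&\ge-8\alpha\gamma(L^*)-2\alpha^9\OPT .
\end{split}
\end{equation}
The function $\gamma(e)=k\norm{v_e-z}^2$ changes from stage to stage. We compare it with $\gamma^*(e)=k\norm{v_e-z^*}^2$, where $z^*$ is the centroid of $B^*$. Note that $\gamma^*(B^*)=\OPT$ and $\gamma(B)\le2\,\OPT$. Let $m=|B^*\cap X'|$. Averaging the inequality $k\norm{z-z^*}^2\le2\gamma(e)+2\gamma^*(e)$ over $e\in B^*\cap X'\subseteq B$ yields $k\norm{z-z^*}^2\le6\,\OPT/m$. Therefore
\[
\gamma(L^*)\le2\gamma^*(L^*)+12\,\OPT\,|L^*|/m .
\]
The sets $L^*$ of different stages are disjoint, so the first terms sum to at most $2\,\OPT$. Each stage decreases $m$ by $|L^*|$, and $m\ge b/8$ at the start of every stage but the last. Hence the ratios $|L^*|/m$ sum to at most $2+\ln(8k/b)=O(\log(1/\alpha))$. By \eqref{eq:small}, the small parts together lose $O(\alpha\log(1/\alpha))\OPT$.

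\medskip
On this branch, the final set $H$ is a common basis of value at least $(1-O(\alpha\log(1/\alpha)))\OPT$. This is at least $(1-\eps)\OPT$ for a suitable $\alpha$ with $1/\alpha=O(\eps^{-2})$.

We discard a branch if it exceeds the above bounds on the number of stages or improvements, or if $H$ does not extend to a common basis within $H\cup X'$. We return the best common basis found. A branch makes $\mathrm{poly}(1/\alpha)$ guesses, each from a list computed in time $n^{\mathrm{poly}(1/\alpha)}$. Only sets are passed from one improvement or stage to the next, so all numbers have polynomial length. This proves Theorem~\ref{thm:quant}.

\begin{proof}[Proof of Lemma~\ref{lem:step}]
We construct $L'$ with a constant number of guesses. Each is an index in $\{0,\dots,|L|\}$, or a set that is extreme in $N$ for known generic weights. By Lemma~\ref{lem:list}, all outcomes can be listed in time $n^{O(s_0)}$ without knowing $B'$.

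Guess the $\bar w$-maximum common basis, which tells us $\Lambda$. Put $\lambda=\alpha^2\Lambda/(2k)$ and $u=w+\lambda\chi^L$. Every common basis $A$ of $N$ satisfies $u(A)\le\frac32\Lambda$ and
\begin{equation}\label{eq:gain}
w(A)-w(L)=u(A)-u(L)+\lambda|A\sm L| .
\end{equation}
By \eqref{eq:param}, it suffices to find $L'$ with $|L'\sm L|\le8h$ and $w(L')-w(L)\ge\lambda h$.

Apply Lemma~\ref{lem:chain} to $L$ and $u$. We have $u(A_0)\ge\Lambda\ge u(L)+\alpha^2\Lambda/2\ge u(L)+\lambda h$. So if $|A_0\sm L|\le8h$, we can take $L'=A_0$. If $h\le|A_j\sm L|\le8h$ for some $j$, we can take $L'=A_j$, by \eqref{eq:gain} and $u(A_j)\ge u(L)$.

Otherwise, since the sequence ends in $L$, there are consecutive bases $C=A_j$ and $A=A_{j+1}$ with $|C\sm L|>8h$ and $|A\sm L|<h$. Then $q=|A\sm C|>7h$. Let
\begin{align*}
J&=I(1,\,4h+2b-1)\cap I(b,\,4h+b)\\
&=(A\sm\{a_1,\dots,a_{4h+2b-1}\})\cup\{c_b,\dots,c_{4h+b-1}\}.
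\end{align*}
Over the $q$ cyclic shifts of the numbering, the average of $u(J)$ is
\[
u(A)+\frac{4h}q\big(u(C)-u(A)\big)-\frac{2b-1}q\,u(A\sm C)\ \ge\ u(L)-\frac bh\Lambda .
\]
Fix a shift for which $u(J)$ is at least this average. We can guess $J$, since it is the intersection of two $u^j$-extreme sets.

Let $\ell=u+\Lambda/k$ on $J$ and $\ell=0$ elsewhere. As $J\subseteq A\cup C$ and $|J|\le k$, we have $\ell(J)\le4\Lambda$. Guess the $\bar\ell$-maximum common basis $L'$. The set $J$ is contained in $I(x,y)$ whenever $1\le x\le b$ and $4h+b\le y\le4h+2b-1$. So Lemma~\ref{lem:repair} applies, with these elements $a_y$ as $E_1$ and these elements $a_x$ as $E_2$. It gives $\ell(J\sm L')\le4\Lambda/F$. By \eqref{eq:param},
\[
u(L')\ge u(J)-\frac{4\Lambda}F\ge u(L)-\lambda h
\]
and
\[
|J\sm L'|\le|L'\sm J|=2b-1+|J\sm L'|\le2b+\frac{4k}F\le h .
\]
Since $|J\sm A|=4h$, we get $3h\le|L'\sm A|\le5h$, and hence $2h\le|L'\sm L|\le6h$. Now \eqref{eq:gain} gives $w(L')-w(L)\ge-\lambda h+2\lambda h=\lambda h$.
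\end{proof}

\begin{remark}
Nonnegative scores $\pi(e)$ can be added to the objective. For $k\ge2$, increase $d(e,e')$ by $(\pi(e)+\pi(e'))/(k-1)$ for all $e\ne e'$. This amounts to giving each $v_e$ a private coordinate, so it preserves negative type. It raises the value of every $k$-set $B$ by $\pi(B)$.
\end{remark}

\begin{remark}
Two natural extensions of Theorem~\ref{thm:main} fail. For three matroids, deciding whether a common basis exists is NP-hard. Even for their common independent sets, unit distances encode maximum 3-dimensional matching, which has no PTAS unless $\mathrm P=\mathrm{NP}$~\cite{Kann}. Nor does it suffice that linear optimization over $\mathcal F$ is easy. Let $\mathcal F$ consist of the stable sets of a bipartite graph, and place the two sides at two distinct points. Then $\MSD$ is the maximum edge biclique problem in the bipartite complement, which has no PTAS unless NP has randomized subexponential algorithms~\cite{AMS}. We leave open the case of perfect matchings in non-bipartite graphs, as well as the best exponent in Theorem~\ref{thm:quant}.
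\end{remark}

\section{The best ratio in polynomial time}

It remains to prove Theorem~\ref{thm:rate}. For common independent sets, the sets $I(x,y)$ are already feasible, so neither repair nor guessing is needed.

\begin{theorem}\label{thm:upper}
For negative type distances and common independent sets of two matroids, a solution of value $(1-O(1/\sqrt k))\OPT$ can be computed deterministically in polynomial time.
\end{theorem}

\begin{proof}
Let $p=\lceil\sqrt k\rceil$ and $\kappa=4p/k$. We may assume that $\kappa\le1/2$ and $\OPT>0$. We keep an inclusion-wise maximal feasible set $S$, so $|S|\ge k/2$. Initially $S$ contains a farthest feasible pair, so $f(S)\ge\OPT/k^2$.

Let $z$ be the centroid of $S$, and put
\[
g(e)=\sum_{e'\in S}d(e,e')=|S|\,\norm{v_e-z}^2+f(S)/|S| .
\]
Then $g(S)=2f(S)$ and $d(e,e')\le4(g(e)+g(e'))/k$. For $R\subseteq S$ and $T\subseteq X\sm S$, both of size at most $p$, it follows that
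\begin{equation}\label{eq:swap}
f((S\sm R)\cup T)-f(S)\ge g(T)-g(R)-\sum_{e\in R,\,e'\in T}d(e,e')\ge(1-\kappa)g(T)-(1+\kappa)g(R).
\end{equation}

Add $k$ free dummy elements with $g=0$ to both matroids, and truncate both to rank $k$. The feasible sets are now the intersections of $X$ with the common bases. Pad $S$ to a common basis $L$. With $\lambda=f(S)/k^2$, let
\[
u=\tfrac p{p-1}(1+\kappa)g+\lambda\ \text{ on }L,\qquad u=(1-\kappa)g\ \text{ elsewhere}.
\]
Compute the bases $A_j$ of Lemma~\ref{lem:chain}.

Suppose that $A_0\ne L$. Let $C$ be the last $A_j$ different from $L$, so that $u(C\sm L)\ge u(L\sm C)$. If $q=|C\sm L|\le p$, then moving to $C$ gains at least $\lambda$ by \eqref{eq:swap}. Otherwise, compute the cycle as in the proof of Lemma~\ref{lem:chain}; Frank's algorithm supplies the splitting. Over the $q$ common independent sets $I(x,x+p-1)$, the right-hand side of \eqref{eq:swap} has average
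\[
\tfrac{p-1}q\big(u(C\sm L)-u(L\sm C)+\lambda q\big)\ge\lambda .
\]
In both cases we find a feasible set of value at least $(1+1/k^2)f(S)$. We extend it to a maximal one and repeat. This happens $O(k^2\log k)$ times.

When $A_0=L$, the basis $L$ is $u$-maximum. For an optimal set $S^*$, this gives
\[
(1-\kappa)g(S^*)\le u(L)=\big(1+O(1/\sqrt k)\big)\,2f(S).
\]
On the other hand, \eqref{eq:identity} gives $g(S^*)\ge\frac{|S|}{|S^*|}\OPT+\frac{|S^*|}{|S|}f(S)\ge2\sqrt{\OPT\cdot f(S)}$. The two bounds prove the claim.
\end{proof}

We end with the lower bounds. Consider 3CNF formulas in which every clause has three distinct variables and every variable occurs five times. For some $\xi>0$, it is NP-hard to distinguish the satisfiable ones from those in which every assignment violates at least a $\xi$ fraction of the clauses~\cite{Feige}.

Given such a formula with $m$ clauses, let $\mathbf e_1,\dots,\mathbf e_m$ be the unit vectors of $\mathbb R^m$. A \emph{gadget} is a pair of vectors. Each variable gets the gadget $(y,-y)$, where $y$ is the sum of $\pm\mathbf e_j$ over the clauses $j$ containing it, with the sign of the occurrence. Each clause $j$ gets two gadgets $(\mathbf e_j,-\mathbf e_j)$ and one gadget $(-\mathbf e_j,-\mathbf e_j)$. Choose one vector from each gadget. The choices for the variables form an assignment, and they contribute $-3$, $-1$, $1$ or $3$ to coordinate $j$ of the sum. The gadgets of clause $j$ contribute $-3$, $-1$ or $1$. So this coordinate can be made $0$ if the clause is satisfied, and it is at most $-2$ otherwise.

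Replace each gadget by a cycle of length $2\tau$ whose edges alternately carry its two vectors, and let $d$ be the squared Euclidean distance. In the disjoint union of these cycles, a perfect matching has $k=18m\tau/5$ edges, and their squared norms sum to $6m\tau$. By \eqref{eq:identity}, every matching $S$ satisfies
\[
f(S)\le6m\tau|S|-\Big\lVert\sum_{e\in S}v_e\Big\rVert^2,
\]
with equality if $S$ is perfect. If the formula is satisfiable, some perfect matching has value $\Phi=6m\tau k$.

Suppose instead that every assignment violates at least $\xi m$ clauses. If $|S|\le k-\xi m/10$, then $f(S)\le(1-\Omega(1/\tau))\Phi$. Otherwise fewer than $\xi m/10$ cycles are not perfectly matched, and they affect at most $\xi m/2$ coordinates. The other cycles define a partial assignment, which we extend arbitrarily. At least $\xi m/2$ of the unaffected coordinates belong to violated clauses, and each of them is at most $-2\tau$ in the sum. Hence $f(S)\le\Phi-2\xi m\tau^2=(1-\Omega(1/m))\Phi$.

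For $\tau=m$, both gaps are $\Omega(1/\sqrt k)$. For perfect matchings only the second case occurs, and $\tau=m^{\lceil2/\zeta\rceil}$ gives $k^{-\zeta}\le m^{-2}$. We have shown the following, which completes the proof of Theorem~\ref{thm:rate}.

\begin{theorem}
For squared Euclidean distances, it is NP-hard to approximate $\MSD$ over bipartite matchings within $1-c/\sqrt k$, for some constant $c>0$. Over bipartite perfect matchings, the ratio $1-k^{-\zeta}$ is NP-hard for every fixed $\zeta>0$.
\end{theorem}

\end{document}
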